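\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A linear Artin--Rees theorem for derived de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
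Bhatt identified Hodge-completed derived de Rham cohomology with Hartshorne's algebraic de Rham cohomology in characteristic $0$, after forgetting the filtrations. For quasi-excellent schemes, we show that the two Hodge towers are already isomorphic after a linear reindexing, in all cohomological degrees at once. For closed subschemes of smooth affine $d$-folds, we show that the best such reindexing of the $n$-th stage has order exactly $dn$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\to Y$ be a finite type morphism of noetherian $\Q$-schemes, with $X$ closed in a smooth $Y$-scheme. Two filtered de Rham complexes are attached to $f$: Illusie's Hodge-completed derived complex $\dR_{X/Y}$ \cite{Ill}, and Hartshorne's complex $\Omega^H_{X/Y}$ \cite{Har} with its infinitesimal filtration. Bhatt \cite[Corollary 4.27]{Bh} constructed a natural map of filtered algebras from the first to the second. It gives a map of towers
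\[ \phi_n:\dR_{X/Y}/\Fil^n_H\longrightarrow\Omega^H_{X/Y}/\Fil^n_{\mathrm{inf}}, \]
and his theorem is that $\lim_n\phi_n$ is an equivalence. If $f$ is lci, each $\phi_n$ is an equivalence. In general the target of $\phi_n$ is bounded, whereas its source typically has cohomology in infinitely many negative degrees.

The comparison of the limits has been extended to rigid spaces by Guo \cite{Guo}, and to infinitesimal cohomology in mixed characteristic by Antieau \cite{Ant}. The closest results on the towers come from cyclic homology: Goodwillie's nilpotence estimate \cite{Goo}, Emmanouil's description of the periodicity tower of an affine algebra \cite{Emm}, and Morrow's pro Hochschild--Kostant--Rosenberg theorem \cite{Mor}. These treat one homological degree at a time, and the number of steps they need is allowed to grow with the degree. Our main result gives a bound which is independent of the degree and linear in $n$.

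\begin{theorem*}
Assume that $X$ is quasi-excellent or, more generally, that $\mathrm{edim}\,\calO_{X,x}-\mathrm{depth}\,\calO_{X,x}$ is bounded on $X$. Then there is an integer $a\geq1$ such that the transition map $\mathrm{fib}(\phi_{an})\to\mathrm{fib}(\phi_n)$ is zero in the derived category for every $n\geq1$. In particular, $\{\phi_n\}$ is an isomorphism of pro-objects of the unbounded derived category.
\end{theorem*}

This is Theorem \ref{thm:global}. Thus one may apply any exact functor to the two towers before taking the limit, for example the tensor product with an unbounded complex on $Y$. The theorem also locates the cancellation in the derived Hodge-to-de Rham spectral sequence that was observed in \cite{Bh}. The columns of that spectral sequence are usually infinite, but each becomes finite on a definite page.

\begin{corollary*}
If $Y$ is the spectrum of a field $k$, then the spectral sequence with $E_1^{p,q}=H^q(X,\wedge^pL_{X/k})$ has $E_r^{p,q}=0$ whenever $p+q<0$ and $r\geq a(p+1)$.
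\end{corollary*}

As in \cite{Bh}, the essential case is a surjection $A\to A/I$, where the target of $\phi_n$ is $A/I^n$. For smooth $A$, the Brian\c{c}on--Skoda theorem suggests that $an$ might be replaced by $n+c$, with $c$ depending only on $\dim A$. This is false, and we determine the correct order of growth. Fix a field $k$ of characteristic $0$. Let $\nu(n,d)$ be the least $N\geq n$ such that, for every smooth $k$-algebra $A$ of dimension $\leq d$ and every quotient $B=A/I$, the map
\[ \dR_{B/A}/\Fil^N_H\longrightarrow\dR_{B/A}/\Fil^n_H \]
factors through $\phi_N$ in $D(A)$.

\begin{theorem*}
There is an absolute constant $\kappa>0$ such that
\[ \kappa\,dn\leq\nu(n,d)\leq(2d+3)\,n\qquad\text{for all }n\geq2,\ d\geq1. \]
\end{theorem*}

The case $n=1$ is trivial, since $\phi_1$ is an equivalence. We do not know whether the hypothesis on $X$ in the first theorem can be dropped; see Remark \ref{rmk:general}.

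\subsection*{A sketch of the proofs}
Connectivity and the Artin--Rees lemma control any bounded range of degrees. So the task is to factor a transition map of the Hodge tower through a bounded complex. If $A\to B$ has a section, then $B\otimes^L_AB$ is a free algebra, and its Euler derivation gives null-homotopies in all degrees at once. We reduce to this case using $n$ terms of a Cech conerve; this is a finite version of the Adams completion used in \cite{Bh}.

For the lower bound, we construct dg algebras with a class in degree $O(N)$ which is constant to order $N$. We then show that their truncations are seen by Koszul complexes of ordinary rings of small embedding dimension.

\subsection*{Organisation of this note}
Section \ref{sec:dg} sets up models and treats the split case. The bounded factorisation is constructed in \S\ref{sec:adams}. The upper bounds are proved in \S\ref{sec:main}, and the lower bound in \S\ref{sec:lower}.

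\subsection*{Notation and conventions}
A cdga is a homologically graded commutative dg $\Q$-algebra, connective unless its definition shows otherwise, and $\pi_j$ denotes homology. A map of cdgas is \emph{surjective} if it is so on $\pi_0$. Tensor products and limits are derived unless we say otherwise. A map is \emph{null} if it is zero in the derived category. A complex is \emph{$b$-truncated} if $\pi_j=0$ for $j>b$. The $n$-th step of the Hodge filtration consists of the forms of degree $\geq n$.

\section{Some differential graded algebra}\label{sec:dg}

The aim of this section is Proposition \ref{prop:split}. We begin with the standard model for the Hodge tower.

\begin{construction}
Let $A\to B$ be a surjection of cdgas. Represent $B$ by a semi-free extension $(A[V],\delta)$ with $V$ in degrees $\geq1$. Put $\Omega_{B/A}=A[V,\dd V]$, with $|\dd v|=|v|-1$ and total differential $\partial=\delta+\dd$. By the Poincar\'e lemma, $A\to\Omega_{B/A}$ is an equivalence. Set
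\[ F^n_{B/A}=(\dd V)^n,\qquad T_n(B/A)=\Omega_{B/A}/F^n_{B/A}\simeq\dR_{B/A}/\Fil^n_H. \]
There is an exact triangle $F^n_{B/A}\to A\to T_n(B/A)$, and $T_n(B/A)$ is filtered by the $B$-modules $\wedge^pL_{B/A}[-p]$ for $0\leq p<n$. These objects are functorial in $A\to B$ and commute with base change in $A$. If $A$ is discrete and $\pi_0B=A/I$, then $\pi_0T_n(B/A)=A/I^n$, because $\dd v$ is homologous to $-\delta v$. In that case we write
\[ C_n(B/A)=\tau_{\geq1}T_n(B/A)=\mathrm{fib}\big(T_n(B/A)\to A/I^n\big). \]
The map $T_N\to T_n$ factors through a discrete module if and only if $C_N\to T_n$ is null. This holds if and only if $C_N\to C_n$ is null, since there are no non-zero maps $C_N\to(A/I^n)[-1]$.
\end{construction}

We will repeatedly use the ghost lemma in the following form.

\begin{lemma}\label{lem:ghost}
Consider $m$ composable maps of complexes. Their composite is null in each of the following cases.
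\begin{enumerate}
\item The complexes have compatible $m$-step filtrations, and each map is null on each graded piece.
\item They are complexes of sheaves on $U_1\cup\dots\cup U_m$, and each map is null on each open set $U_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), induction on $j$ shows that the composite of the first $j$ maps lifts to $\Fil^j$. For (2), filter by the extensions by zero from the sets $U_1\cup\dots\cup U_i$. Each graded piece is a functor of the restriction to a single $U_i$.
\end{proof}

\begin{lemma}\label{lem:range}
Let $K\to K'\to B$ be surjections of cdgas with $B=\pi_0K'$, and let $b\geq0$. There is a natural $K$-linear map
\[ T_{n+b}(B/K)\longrightarrow\tau_{\leq b}T_n(K'/K), \]
compatible with the units from $K$, whose composite to $\tau_{\leq b}T_n(B/K)$ is the canonical map.
\end{lemma}
\begin{proof}
Choose functorial models $K'=K[V]$ and $B=K'[W]$, with $W$ in degrees $\geq2$. In $\Omega=\Omega_{B/K}$ let $E^n=(\dd V)^n$. The Poincar\'e lemma for $K'\to B$, applied to each $E^j/E^{j+1}$, gives $T_n(K'/K)\simeq\Omega/E^n$. Consider the maps
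\[ \Omega/F^{n+b}\longrightarrow\Omega/(E^n+F^{n+b})\longleftarrow\Omega/E^n \]
over $\Omega/F^n$. The kernel of the second is spanned by monomials with more than $b$ factors from $\dd W$, each of positive degree. So that map is an equivalence on $\tau_{\leq b}$, and we invert it.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $B$ be a $\Q$-algebra, let $M$ be a complex of free $B$-modules in degrees $\geq1$, and let $G=\mathrm{Sym}_B(M)$. Write $\Omega_{G/B}=B\oplus\Omega^+$, where $\Omega^+$ is the ideal generated by $M$ and $\dd M$. Then $\Omega^+$ has a $B$-linear contracting homotopy which carries $F^{q+1}$ into $F^q$ for all $q\geq0$.
\end{lemma}
\begin{proof}
Let $\iota$ be the derivation with $\iota(\dd m)=m$ and $\iota(m)=0$ for $m\in M$. As $\delta$ is linear on $M$, we have $[\delta,\iota]=0$. Hence $[\partial,\iota]$ multiplies a monomial of length $\ell$ by $\ell$, and we use $\iota/\ell$ on such monomials.
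\end{proof}

\begin{proposition}\label{prop:split}
Let $B$ be a $\Q$-algebra, and let $K\to B$ be a map of cdgas which has a section up to homotopy. Then $F^{q+1}_{B/K}\otimes_KB\to F^q_{B/K}\otimes_KB$ is null in $D(B)$ for all $q\geq0$.
\end{proposition}
\begin{proof}
By base change, $F^q_{B/K}\otimes_KB=F^q_{G/B}$ with $G=B\otimes_KB$. The section makes $K$ a $B$-algebra. The Hochschild--Kostant--Rosenberg theorem in characteristic $0$ gives an equivalence of $K$-algebras
\[ K\otimes_{K\otimes_BK}K\simeq\mathrm{Sym}_K(L_{K/B}[1]); \]
see \cite[\S5.4]{Lod} or \cite{TV}. Applying $-\otimes_KB$ yields $G\simeq\mathrm{Sym}_B(L_{K/B}\otimes_KB[1])$. Now use Lemma \ref{lem:euler}.
\end{proof}

\begin{remark}
When $B$ is a field, this is an algebraic counterpart of Ginsburg's degeneration theorem for the Milnor--Moore spectral sequence \cite{Gin}. For regular embeddings, the freeness of $B\otimes_KB$ is studied in \cite{AC}.
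\end{remark}

\section{The Adams tower}\label{sec:adams}

In this section we pass from split surjections to more general ones. Fix a surjection $A\to B=A/I$ of $\Q$-algebras, an integer $n\geq1$, and a factorisation $A\to A'\to B$ through a cdga. For $S\subset\{1,\dots,n\}$ put $K_S=(A')^{\otimes_AS}$. The following is a finite form of the descent statement \cite[\S2]{Bh}.

\begin{lemma}\label{lem:cube}
The map $T_n(B/A)\to\lim_{S\neq\emptyset}T_n(B/K_S)$ is an equivalence.
\end{lemma}
\begin{proof}
It suffices to show that the cube $S\mapsto\wedge^pL_{B/K_S}$ has zero total fibre for $p<n$. This cube is a summand of $S\mapsto L_{B/K_S}^{\otimes p}$. Now $L_{B/K_S}$ is the cone of $(L_{A'/A}\otimes_{A'}B)^{\oplus S}\to L_{B/A}$. It is therefore an iterated extension of cubes which each depend on at most one of the $n$ coordinates. Its $p$-th tensor power is an iterated extension of cubes which are constant in some direction, and these have zero total fibre.
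\end{proof}

\begin{proposition}\label{prop:bounded}
Assume that $A'\to B$ has a section. Let $R$ be the Koszul algebra over $A$ on a finite, possibly empty, sequence in $I$. Suppose that for every $S\neq\emptyset$ the algebra $K'_S=K_S\otimes_AR$ is $b$-truncated with $\pi_0K'_S=B$. Then, for $N=b+3n-1$, the map $T_N(B/A)\to T_n(B/A)$ factors through $\tau_{\leq b}T_N(B/A)$.
\end{proposition}
\begin{proof}
We work in the derived category of modules over the diagram of cdgas $K_\bullet=(K_S)_{S\neq\emptyset}$. Write $F^q_\bullet=F^q_{B/K_\bullet}$ and $M_\bullet=T_n(B/K_\bullet)$.

We claim that any map $F^q_\bullet[1]\to M_\bullet$ becomes null on $F^{q+2n-1}_\bullet[1]$. The bar resolution expresses $\RHom(F^q_\bullet,M_\bullet)$ as the totalisation of the terms
\[ \prod_{S_0\subsetneq\dots\subsetneq S_l}\RHom_{K_{S_0}}(F^q_{S_0},M_{S_l}),\qquad 0\leq l<n. \]
Filter it by $l+p$, where $0\leq p<n$ is the Hodge degree in $M_\bullet$. This filtration has $2n-1$ steps. Its graded pieces are products of shifts of the complexes
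\[ \RHom_B\big(F^q_{S_0}\otimes_{K_{S_0}}B,\ \gr^pM_{S_l}\big). \]
Each $K_{S_0}\to B$ has a section. By Proposition \ref{prop:split}, passing from $q$ to $q+1$ is null on every graded piece, so the claim follows from Lemma \ref{lem:ghost}.

The complex $T_n(K'_S/K_S)$ is a finite extension of copies of $K'_S$, so it is $b$-truncated. Lemma \ref{lem:range} therefore gives maps
\[ T_{n+b}(B/K_\bullet)\longrightarrow T_n(K'_\bullet/K_\bullet)\longrightarrow M_\bullet. \]
Their composite agrees with the transition map after restriction to $K_\bullet$. The difference of the two thus factors through $F^{n+b}_\bullet[1]$. By the claim, they agree after restriction to $T_N(B/K_\bullet)$.

Now take limits over $S$ and use Lemma \ref{lem:cube}. We find that $T_N(B/A)\to T_n(B/A)$ factors through $\lim_ST_n(K'_S/K_S)$, which is $b$-truncated.
\end{proof}

\section{The Hodge tower and the adic tower}\label{sec:main}

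\subsection{Koszul algebras}
For a Koszul algebra an additive shift suffices. Part (2) below adapts the blowup proof of the Brian\c{c}on--Skoda theorem; compare the derived version of Ma, McDonald, R.G. and Schwede \cite{MMRS}.

\begin{lemma}\label{lem:koszul}
Let $A$ be a noetherian $\Q$-algebra, and let $\Kos=A[y_1,\dots,y_r]$, $\delta y_i=f_i$, be the Koszul algebra on generators of an ideal $I$.
\begin{enumerate}
\item There is a $c$ such that $T_{q+c}(\Kos/A)\to T_q(\Kos/A)$ factors through $A/I^{q+c}$ for all $q$.
\item If $A$ is a smooth domain of dimension $d$ over $k$ and $I\neq0$, one can take $c=d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Rees complex $\bigoplus_{q\in\Z}F^qt^{-q}$ is the Koszul complex of the elements $f_i+tY_i$ in the noetherian ring $A[t,Y_1,\dots,Y_r]$, where $Y_i=t^{-1}\dd y_i$. Hence the $t$-power torsion in its homology is killed by some $t^m$. For $j\geq1$, the group $\pi_jT_q=\ker(\pi_{j-1}F^q\to\pi_{j-1}A)$ consists of such torsion. So $C_{q+m}\to C_q$ is zero on homology. This homology lies in degrees $1,\dots,r$, and Lemma \ref{lem:ghost} for the Postnikov filtration shows that $c=rm$ works.

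(2) By Hironaka's theorem, there is a projective birational map $W\to\Spec A$ with $W$ smooth and $I\calO_W$ invertible. We have $R\Gamma(W,\calO_W)=A$. As $\dim W=d$, the ideal $I\calO_W$ is generated by $d+1$ general $k$-linear combinations of the $f_i$. Let $U\subset W$ be the open set where one of them generates. After a linear change of the $y_i$, we may assume that this one is $f_1$.

Over $U$, the elements $y_i-(f_i/f_1)y_1$ for $i\geq2$ are cycles. So $\Kos\otimes\calO_U$ is the tensor product of $\calO_U[y_1]\simeq\calO_U/f_1$ with a free algebra having zero differential. Apply Lemma \ref{lem:euler} to the second factor. It splits the tower $T_q\otimes\calO_U$ as the sum of $\calO_U/f_1^q$ and a tower with null transition maps.

Let $\mathcal T_q$ be the fibre of $T_q\otimes\calO_W\to\calO_W/I^q\calO_W$. By Lemma \ref{lem:ghost}(2), the map $\mathcal T_{q+d+1}\to\mathcal T_q$ is null. We have $R\Gamma(W,T_q\otimes\calO_W)=T_q$, and $R\Gamma(W,\calO_W/I^q\calO_W)$ is $0$-truncated. Hence $C_q\to T_q$ lifts to $R\Gamma(W,\mathcal T_q)$ for every $q$. It follows that $C_{q+d+1}\to T_q$ is null.
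\end{proof}

\subsection{The main theorem for surjections}

\begin{proposition}\label{prop:combine}
In the situation of Proposition \ref{prop:bounded}, assume $A$ noetherian and let $c$ be as in Lemma \ref{lem:koszul}. Then $C_N(B/A)\to C_n(B/A)$ is null for $N\geq2b+3n+c-1$.
\end{proposition}
\begin{proof}
Put $q=b+3n-1$. By Lemma \ref{lem:range}, the canonical map $T_{q+c+b}(B/A)\to\tau_{\leq b}T_q(B/A)$ factors through
\[ \tau_{\leq b}T_{q+c}(\Kos/A)\longrightarrow\tau_{\leq b}T_q(\Kos/A), \]
and hence through a discrete module. Compose with the map $\tau_{\leq b}T_q(B/A)\to T_n(B/A)$ of Proposition \ref{prop:bounded}.
\end{proof}

\begin{corollary}
One has $\nu(n,d)\leq(2d+3)n$.
\end{corollary}
\begin{proof}
We may assume that $A$ is a domain and $I\neq0$. Take $A'=B$ and $R=A$. Since $B$ has Tor-dimension $\leq d$ over $A$, we may take $b=(n-1)d$. With $c=d+1$, the bound of Proposition \ref{prop:combine} is $(2d+3)n-d$.
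\end{proof}

The \emph{codepth} of a noetherian local ring is its embedding dimension minus its depth.

\begin{lemma}
The local rings of a noetherian quasi-excellent ring $B$ have bounded codepth.
\end{lemma}
\begin{proof}
Let $\mathfrak p$ be a prime with $\mu$ generators. On a dense open subset of $V(\mathfrak p)$, the ring $B/\mathfrak p$ is regular and $\gr_{\mathfrak p}B$ is flat over it. At a point $x$ of this subset, lift a regular system of parameters of $(B/\mathfrak p)_x$ to $B_x$. The lifts form a regular sequence on $\gr_{\mathfrak p}B_x$, hence on $B_x$. Together with $\mathfrak p$ they generate the maximal ideal. So the codepth at $x$ is at most $\mu$. Noetherian induction finishes the proof.
\end{proof}

\begin{theorem}\label{thm:surj}
Let $A$ be a noetherian $\Q$-algebra, and let $B=A/I$ have bounded codepth. There is an $a$ such that $C_{an}(B/A)\to C_n(B/A)$ is null for all $n\geq1$.
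\end{theorem}
\begin{proof}
Let $e$ bound the codepth, and take $r$ and $c$ from Lemma \ref{lem:koszul}(1). The same $c$ works after any flat base change. Put $a_0=2e+2r+c+3$.

Let $\widehat A\to\widehat B$ be the completion at a prime containing $I$. Choose a coefficient field of $\widehat A$, and lift a minimal set of generators of the maximal ideal of $\widehat B$. This gives a power series ring $P$ over a field and a map $P\to\widehat A$ such that $P\to\widehat B$ is surjective. By the Auslander--Buchsbaum formula, $\widehat B$ has Tor-dimension $\leq e$ over $P$.

The map $A'=\widehat A\otimes_P\widehat B\to\widehat B$ has a section. With $R=\Kos\otimes_A\widehat A$, the algebra
\[ K'_S=\widehat B^{\otimes_PS}\otimes_PR \]
is $(ne+r)$-truncated and has $\pi_0=\widehat B$. By Proposition \ref{prop:combine}, the map $C_{a_0n}\to C_n$ becomes null over $\widehat A$.

The complexes $C_n$ are supported on $V(I)$, and maps out of a perfect complex commute with flat base change. So every map from a perfect $A$-complex to $C_{a_0n}$ becomes null in $C_n$. This holds for every $n$.

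Finally, $C_{a_0^2n}$ is bounded below with finitely generated homology, so it is a sequential colimit of perfect complexes $M_j$. There is an exact triangle
\[ \textstyle\bigoplus M_j\to\bigoplus M_j\to C_{a_0^2n}\to\bigoplus M_j[1]. \]
The map $C_{a_0^2n}\to C_{a_0n}$ kills $\bigoplus M_j$, so it factors through $\bigoplus M_j[1]$. It therefore becomes null in $C_n$, and $a=a_0^2$ works.
\end{proof}

\begin{remark}\label{rmk:general}
For an arbitrary noetherian $A$, the proof still gives a linear bound at each completed local ring. Moreover, Lemmas \ref{lem:range} and \ref{lem:koszul} show that $C_{n+c+b}\to C_n$ is zero on $\pi_j$ for $j\leq b$. The bound on the codepth is used only to obtain one constant for all points and all degrees.
\end{remark}

\subsection{Globalisation}

\begin{theorem}\label{thm:global}
Let $f:X\to Y$ be a finite type morphism of noetherian $\Q$-schemes, with $X$ closed in a smooth $Y$-scheme $Z$. Assume that $X$ has bounded codepth. Then there is an $a$ such that $\mathrm{fib}(\phi_{an})\to\mathrm{fib}(\phi_n)$ is null in $D(f^{-1}\calO_Y)$ for all $n\geq1$. Consequently $\{\phi_n\}$ is a pro-isomorphism.
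\end{theorem}
\begin{proof}
We are free to replace $a$ by a power. So by Lemma \ref{lem:ghost}(2) we may assume that $Y$ and $Z=\Spec A$ are affine, with $X=\Spec A/I$ and $Z$ of relative dimension $d$.

By naturality, the comparison map is linear over the filtered de Rham complex of $Z/Y$. It therefore respects the Katz--Oda filtrations by the degree of forms on $Z$; see \cite[Theorem 1.1]{Ant} for the derived version. On the $j$-th graded piece, $0\leq j\leq d$, the map $\phi_n$ is obtained by tensoring $\Omega^j_{Z/Y}[-j]$ with a unital $A$-linear map
\[ T_{n-j}((A/I)/A)\longrightarrow A/I^{n-j}, \]
where both sides are zero if $j\geq n$. Such a map must be the projection to $\pi_0$. Hence $\mathrm{fib}(\phi_n)$ has a $(d+1)$-step filtration with graded pieces $\Omega^j_{Z/Y}\otimes C_{n-j}[-j]$.

Let $a$ be as in Theorem \ref{thm:surj}. Since $an-j\geq a(n-j)$, the transition from $an$ to $n$ is null on each graded piece. By Lemma \ref{lem:ghost}(1), the constant $a^{d+1}$ works. Finally, a map of towers whose fibres form a pro-zero tower is a pro-isomorphism.
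\end{proof}

\begin{proof}[Proof of the corollary in the introduction]
Put $j=p+q<0$. A class in $E_r^{p,q}$ is represented by some $\xi\in H^j(X,\Fil_H^p/\Fil_H^{p+r})$. The target of $\phi_{p+r}$ has no cohomology in negative degrees. So the image of $\xi$ in $H^j(X,\dR/\Fil_H^{p+r})$ comes from $\mathrm{fib}(\phi_{p+r})$, and it dies in $H^j(X,\dR/\Fil_H^{p+1})$. The image of $\xi$ in $E_1^{p,q}$ is therefore a boundary from $H^{j-1}(X,\dR/\Fil_H^p)$. Such a class is zero on page $p+1\leq r$.
\end{proof}

\section{Optimality}\label{sec:lower}

It remains to bound $\nu(n,d)$ from below. Throughout this section we work over $k$.

\subsection{Functions which are constant to high order}
Nilpotent functions with vanishing differential appear in Gabber's example and in the work of Mao and Mondal \cite{MM}. We need a dg version whose degree is linear in the order of constancy.

\begin{proposition}\label{prop:beta}
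There is an absolute constant $\lambda$ with the following property. For each $N\geq1$ there is a cdga $R_N$, free over $k$ on finitely many generators of degree $\geq2$, such that $\pi_iT_N(R_N/k)\to\pi_iR_N$ is non-zero for every even $i\geq\lambda N$.
\end{proposition}
\begin{proof}
\emph{Step 1: a building block.} Let $G$ be free on the following generators, which carry an auxiliary weight:
\[
\begin{array}{c|ccccccc}
 & x & s_1,s_2 & \theta & z_1,z_2 & y & w & v\\ \hline
\text{degree} & 2&2&3&6&9&4&9\\
\text{weight} & 0&1&-2&-1&0&2&4
\end{array}
\]
The differential vanishes on $x,s_1,s_2,\theta,w$, and
\[ \delta z_1=\theta s_2,\qquad\delta z_2=-\theta s_1,\qquad\delta y=s_1z_1+s_2z_2-x^4,\qquad\delta v=w^2-s_1s_2w. \]
We claim that
\begin{equation}\label{eq:bound}
\text{the homology of $G/x$ in weight $\sigma$ vanishes above degree $6|\sigma|+7$.}
\end{equation}
As a complex, $G/x$ is equivalent to the sum of two copies, with basis $1,w$, of $E[\theta]$. Here $E=k[s,z]/(s_1z_1+s_2z_2)$, and the differential is $\theta\,(s_2\frac{\partial}{\partial z_1}-s_1\frac{\partial}{\partial z_2})$. The ring $E$ is the coordinate ring of the singular matrices with rows $(s_1,s_2)$ and $(-z_2,z_1)$. Its part of polynomial degree $l$ is $\mathrm{Sym}^l(k^2)\otimes\mathrm{Sym}^l(k^2)$. The derivation is a row operation, and acts on the first factor as a single Jordan block. Its kernel is therefore $k[s]$ and its cokernel is $k[z]$. So the homology of $G/x$ is $(k[s]\oplus\theta\,k[z])\otimes\langle1,w\rangle$, which proves \eqref{eq:bound}.

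\smallskip\noindent\emph{Step 2: a constant of degree $-1$.} Put $\Bbbk=k[x^{\pm1}]$ and $G'=G[x^{-1}]$. For localisations such as $G'$, we define $T_N$ by inverting the same even elements in the de Rham complex over $k$. In $G'/(s_1,s_2)$ the boundary $\delta y$ is a unit, so this algebra is acyclic. Hence the Cech complex
\[ M\to M[s_1^{-1}]\oplus M[s_2^{-1}]\to M[(s_1s_2)^{-1}] \]
is acyclic for $M=G'$. By the Hodge filtration, it is also acyclic for $M=T_N(G')$.

Once $s_1$ is inverted, $(z_2,\delta z_2)$ and $(y,\delta y)$ are contractible pairs of generators; the case of $s_2$ is symmetric. So the three localisations of $G'$ are compatibly equivalent to those of $\Bbbk[s_1,s_2,w]/(w^2-s_1s_2w)$. The element $\varepsilon=w/(s_1s_2)$ is an idempotent in the third, and is not a sum of elements of the first two. Its Mayer--Vietoris boundary is thus a non-zero class $\gamma\in\pi_{-1}G'$ of weight $0$.

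The idempotent $\varepsilon$ lifts, in weight $0$, to an idempotent in $\pi_0$ of every stage of the localised Hodge tower. Indeed, at each stage the obstruction map is a derivation and so kills idempotents, and the kernel of $\pi_0T_{q+1}\to\pi_0T_q$ has square zero. Taking boundaries shows that $\gamma$ lifts to $\pi_{-1}T_N(G')$ in weight $0$, for every $N$. Fix a weight $0$ cycle representing $\gamma$, again written $\gamma$, and fix $q\geq1$ with $x^q\gamma\in G$. These choices can be made over $\Q$ and do not depend on $N$.

\smallskip\noindent\emph{Step 3: the algebra $R_N$.} Let $G_N$ be the tensor product of $6N$ copies of $G$ over $k[x]$, with weights in $\Z^{6N}$. Let $\gamma_j$ be the $j$-th copy of $\gamma$, and put
\[ \alpha=\sum_{j=1}^N\gamma_{6j-5}\gamma_{6j-4}\gamma_{6j-3}\gamma_{6j-2},\qquad\beta=\sum_{j=1}^N\gamma_{6j-1}\gamma_{6j}. \]
Define $R=R_N=G_N[h]$, where $h$ has degree $8q-1$ and weight $0$, and $\delta h=x^{4q}(\beta-x\alpha)$.

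By the K\"unneth formula over the graded field $\Bbbk$, we have $\alpha^N\beta^N\neq0$ in $\pi_*G_N[x^{-1}]$. So $\alpha$ and $\beta$ generate a subring $\Bbbk[\alpha,\beta]/(\alpha^{N+1},\beta^{N+1})$. This subring is graded self-injective, hence is a direct summand of $\pi_*G_N[x^{-1}]$ as a module. In the subring, $\alpha^N$ is not a multiple of $\beta-x\alpha$. The same is then true in $\pi_*G_N[x^{-1}]$, and therefore
\begin{equation}\label{eq:nonzero}
\alpha^N\neq0\quad\text{in }\pi_*R[x^{-1}].
\end{equation}

\smallskip\noindent\emph{Step 4: the cycle.} By Step 2, there are weight $0$ cycles $\tilde\alpha,\tilde\beta\in T_N(R[x^{-1}])$ whose $0$-form components are $\alpha,\beta$. Subtracting $\partial(x^{-4q}h)$ from $\tilde\beta$, we arrange that $\tilde\beta-x\tilde\alpha\in F^1$. Given an even $i>0$, put $p=N+i/2$ and
\[ \omega=\sum_{j=0}^N(-1)^j\binom Nj\frac{x^{p+j}}{p+j}\,\tilde\alpha^j\tilde\beta^{N-j}. \]
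This element has degree $i$ and weight $0$. It is a cycle, because
\[ \partial\omega=x^{p-1}(\tilde\beta-x\tilde\alpha)^N\,\dd x\in F^{N+1}. \]
Its $0$-form component is $x^{p+N}\alpha^N$ times the positive rational number $\int_0^1t^{p-1}(1-t)^N\,dt$. This is non-zero in homology by \eqref{eq:nonzero}.

\smallskip\noindent\emph{Step 5: clearing denominators.} By \eqref{eq:bound} and the K\"unneth formula, the homology of $R/x$ in weight $\sigma\in\Z^{6N}$ vanishes above degree $6\|\sigma\|_1+42N+8q$. Let $\mu$ be the maximum of $\deg(g)+6\|\mathrm{wt}(g)\|_1$ over the generators $g$ of $R$. It does not depend on $N$.

The $R$-module $\gr^j\Omega_{R/k}$ has a finite filtration by free modules on the monomials of length $j$ in the $\dd g$. So the weight $0$ homology of its reduction modulo $x$ vanishes above degree $42N+8q+\mu j$. The quotient $T_N(R[x^{-1}])/T_N(R)$ is a union of iterated extensions of negative shifts of these reductions, for $j<N$. Its weight $0$ homology therefore vanishes in degrees $\geq\lambda N$, where $\lambda=43+8q+\mu$. For $i\geq\lambda N$, the class of $\omega$ thus lifts to $\pi_iT_N(R)$. The lift has non-zero image in $\pi_iR$ by Step 4.
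\end{proof}

\subsection{Realisation in small embedding dimension}
The number of generators of $R_N$ grows with $N$. In the next result, the number of variables depends only on the top degree of $K$. The construction combines Jouanolou's device with an analogue of Sullivan's realisation by polynomial forms.

\begin{proposition}\label{prop:realise}
Let $e\geq2$, and let $K$ be a cdga with $K_0=k$, $K_1=0$ and $K_j=0$ for $j>e$. Let $R\to K$ be a map from a finitely generated semi-free cdga over $k$. Put
\[ m=e+2,\qquad P=k[s_1,\dots,s_m],\qquad Q=P[u_1,u'_1,\dots,u_m,u'_m], \]
and let $Q\to P\to k$ send the variables to zero. Then there are an ordinary quotient ring $B$ of $Q$ and a map $B\to P\otimes_kK$ in the homotopy category of $Q$-cdgas, such that $R\to K$ lifts up to homotopy along the induced map $B\otimes_Pk\to K$.
\end{proposition}
\begin{proof}
\emph{Step 1: an ordinary ring with fibre $K$.} Let $O=P[z_1,\dots,z_m]/(\sum s_iz_i-1)$, and let $\mathcal C=\Omega^*_{O/P}$, placed in homological degrees $\leq0$. Since $\Spec O$ is an affine space bundle over $\mathbf A^m\setminus0$, the complex $\mathcal C$ computes $R\Gamma(\mathbf A^m\setminus0,\calO)$. So the cone of $P\to\mathcal C$ has homology only in degree $1-m=-e-1$. It follows that
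\[ P\otimes_kK\longrightarrow\widetilde K:=\tau_{\geq0}(\mathcal C\otimes_kK) \]
is an equivalence. Let $H=\widetilde K_0$ be the ring of degree $0$ cycles. The terms of the bounded complex $\widetilde K/H$ are $O$-modules, so they are killed by $-\otimes_Pk$. Thus $H\otimes_Pk\simeq K$.

The dg ideals $J_i=\dd z_i\cdot(\mathcal C\otimes_kK)$ have square zero. As $K_1=0$, we have $\widetilde K_1=\sum_i(J_i)_1$. As $\pi_0\widetilde K=P$, this gives $H=P+\sum_i\delta(J_i)_1$.

Represent $R\to K$ by a strict map from $R$ to the Koszul algebra of $s_1,\dots,s_m$ over $H$. By finite generation, it lands in the Koszul algebra over a subring $H'\subset H$ generated by $P$ and $\delta W_1,\dots,\delta W_m$, for some finite dimensional subspaces $W_i\subset(J_i)_1$. So $R\to K$ lifts to $H'\otimes_Pk$.

\smallskip\noindent\emph{Step 2: reducing the number of generators.} Choose $\ell\geq2$ with $\ell\geq\dim W_i$ for all $i$. Put $\Lambda=k[u,u']/(u,u')^{\ell+1}$, and let $V\subset\Lambda$ be the space of forms of degree $\ell$. Let $\Gamma=k\oplus V\subset\Lambda$. Let $\Gamma'=k\oplus V\oplus V[1]$ be the square-zero extension of $k$ by the cone on the identity of $V$.

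Surjections $V[1]\to W_i$ define a map of cdgas $(\Gamma')^{\otimes m}\to\widetilde K$, since $J_i^2=0$. The induced map $P\otimes_k\Gamma^{\otimes m}\to H'$ is surjective. Define, with the \emph{underived} tensor product,
\[ B=H'\otimes_{\Gamma^{\otimes m}}\Lambda^{\otimes m}. \]
This is a quotient of $P\otimes_k\Lambda^{\otimes m}$, hence of $Q$. It remains to extend $H'\to\widetilde K$ to $B$ up to homotopy.

Let $\Sigma\to\Lambda/V$ be a semi-free resolution with $\Sigma_0=k[u,u']$, and put $\widetilde\Lambda=\Sigma\times_{\Lambda/V}\Lambda$. The map $\Sigma_0\to\Lambda$ identifies $\widetilde\Lambda$, as a graded algebra, with $\Sigma\oplus V$, where the augmentation ideal kills $V$. The differential of $y\in\Sigma_1$ is $\delta_\Sigma y+\psi(y)$, where $-\psi(y)\in V$ is the image of $\delta_\Sigma y$ in $\Lambda$. The map $\psi$ kills $(u,u')\Sigma_1$ and $\delta\Sigma_2$. So there is a map of $\Gamma$-cdgas $\widetilde\Lambda\to\Gamma'$ which is $\psi:\Sigma_1\to V[1]$ in degree $1$, and which kills $u$, $u'$ and $\Sigma_{\geq2}$.

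The map $\widetilde\Lambda\to\Lambda$ has a $\Gamma$-linear section, which sends the monomials of degree less than $\ell$ to the same monomials in $\Sigma_0$. Its kernel is an acyclic complex killed by $V$. Hence it is a $\Gamma$-linear chain homotopy equivalence. With underived tensor products, we obtain maps of $Q$-cdgas under $H'$
\[ B\xleftarrow{\ \sim\ }H'\otimes_{\Gamma^{\otimes m}}\widetilde\Lambda^{\otimes m}\longrightarrow\widetilde K\xleftarrow{\ \sim\ }P\otimes_kK. \]
Together with Step 1, this proves the proposition.
\end{proof}

\subsection{The lower bound}

\begin{theorem}
For $n\geq2$ and $e\geq3$ one has $\nu(n,3e+6)\geq ne/\lambda$. Consequently $\nu(n,d)\geq\kappa\,dn$ for all $n\geq2$ and $d\geq1$, with $\kappa=1/(6\lambda)$.
\end{theorem}
\begin{proof}
Let $i$ be the largest even integer less than $n(e+1)$, so that $i\geq ne>e+2$. Put $N=\lfloor i/\lambda\rfloor$. It suffices to show that $\nu(n,3e+6)>N$, and we may assume $N\geq n$. Let $R=R_N$, and let $K=\tau_{\leq e}R$ be its truncation, formed as a quotient cdga.

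By Proposition \ref{prop:beta}, some class in $\pi_iT_N(R/k)$ has non-zero image in $\pi_iR$. We claim that it has non-zero image in $\pi_iT_n(K/k)$. Indeed, $K$ has a semi-free model over $R$ with generators in degrees $\geq e+2$. So $F^n_{K/R}$ lies in degrees $\geq n(e+1)>i$, and $\pi_iR\to\pi_iT_n(K/R)$ is injective. The claim follows because the composite $T_N(R/k)\to R\to T_n(K/R)$ factors through $T_n(K/k)$.

Take $P$, $Q$ and $B$ from Proposition \ref{prop:realise}; then $\dim Q=3e+6$. There are maps of pairs
\[ (k\to R)\longrightarrow(Q\otimes_Pk\to B\otimes_Pk)\longrightarrow(k\to K). \]
By the claim and base change, the map
\[ T_N(B/Q)\otimes_Pk\longrightarrow T_n(B/Q)\otimes_Pk \]
is non-zero on $\pi_i$. But $\mathrm{Tor}^P_i(-,k)$ vanishes on discrete modules, because $i>e+2=\dim P$. So $T_N(B/Q)\to T_n(B/Q)$ does not factor through a discrete module, which proves the first assertion.

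For $d\geq15$, apply it with $e=\lfloor d/3\rfloor-2\geq d/6$. For $d<15$, use $\nu(n,d)\geq n$.
\end{proof}

\end{document}
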